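# A short proof of the Bernstein theorem for translating surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Li, Sun and Zhou proved that a properly immersed translating surface in $\mathbb R^4$ with finite genus and quadratic area growth is a plane, provided its total curvature tends to zero on a sequence of large annuli and on distant unit balls. We give a short proof by applying Stokes' theorem along level curves of the Gauss map. The proof uses no elliptic or parabolic estimates. It works in every codimension and does not need the hypothesis on unit balls.

## 1. Introduction

A *translator* is a smooth immersion $x:\Sigma\to\mathbb R^n$ of a connected surface without boundary such that
$$H=T^\perp$$
for a fixed unit vector $T$. Here $A$ is the second fundamental form and $H=\operatorname{tr}A$ is the mean curvature vector. We write $K$ for the Gauss curvature. Areas and integrals are taken on $\Sigma$, so they count multiplicity.

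The following is the main theorem of [2].

**Theorem (Han–Li–Sun–Zhou).** *A properly immersed translator in $\mathbb R^4$ is a plane if it satisfies all of the following:*

1. $\operatorname{Area}(\Sigma\cap B_R)\le\Lambda R^2$ *for all* $R>0$;
2. $\Sigma$ *has finite genus;*
3. $\int_{\Sigma\cap(B_{4R_k}\setminus B_{R_k/2})}|A|^2\to0$ *for some sequence* $R_k\to\infty$;
4. $\int_{\Sigma\cap B_1(y)}|A|^2\to0$ *as* $|y|\to\infty$.

They deduce that complete translators in $\mathbb R^4$ with $\int_\Sigma|A|^2<\infty$ are planes.

**Previous work.** Neves and Tian [10] proved a rigidity theorem for Lagrangian translators with square-integrable mean curvature. Embedded translators of finite total curvature in $\mathbb R^3$ were shown to be planes by Khan [7] when there is one end, and by Lynch and Tinaglia [9] in general. Y. Han [3] recently extended the finite total curvature theorem to all dimensions and codimensions. His theorem assumes finite total curvature, which is not among hypotheses 1–4.

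To our knowledge, the proof in [2] is the only previous proof of the theorem above. It uses a compactness theorem for surfaces, $\varepsilon$-regularity, Moser iteration, the structure of nodal sets, the Łojasiewicz inequality, barriers, and a description of the ends as multigraphs.

**What is new.** We prove the following stronger statement with none of those tools. We use only the theorems of Stokes, Sard and Gauss–Bonnet, the coarea formula, and the Poincaré lemma.

**Theorem 1.** *Let $\Sigma$ be a properly immersed translator of finite genus in $\mathbb R^n$, $n\ge3$. Suppose that, for some sequence $R_k\to\infty$, the sets $W_k=\{R_k\le|x|\le2R_k\}\subset\Sigma$ satisfy*
$$\operatorname{Area}(W_k)=O(R_k^2),\qquad \int_{W_k}|A|=o(R_k).\tag{1}$$
*Then $\Sigma$ is a plane.*

Hypotheses 1 and 3 imply (1) by the Cauchy–Schwarz inequality. Hence Theorem 1 contains the theorem of Han, Li, Sun and Zhou, removes hypothesis 4, and allows any codimension.

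**The idea.** As in [10, 9, 2], we start from $\operatorname{div}T^\top=|H|^2$. For a compact domain $D$ with outward conormal $\nu$, this gives the flux formula
$$\int_D|H|^2=\int_{\partial D}\langle T,\nu\rangle.\tag{2}$$
The earlier proofs take $\partial D$ to lie over large circles, and they need decay rates on the ends to make the flux small. We take $\partial D$ to consist of level curves of components of the Gauss map. An exact identity then splits the flux into two terms. One has a favourable sign, and the other is an integral of $K$ up to a small error. The result is
$$\int_\Sigma|A|^2\le-2\int_\Sigma K<\infty,$$
and the Gauss equation
$$|H|^2=|A|^2+2K\tag{3}$$
forces $H=0$. We will also use the elementary bounds $|H|^2\le2|A|^2$ and $2|K|\le|A|^2$.

## 2. The Gauss map

Let $G\subset\Lambda^2\mathbb R^n$ be the Grassmannian of oriented planes, viewed as the compact manifold of 2-vectors $e_1\wedge e_2$ with $e_1,e_2$ orthonormal. A tangent vector to $G$ at $e_1\wedge e_2$ has the form
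$$(v_1,v_2):=v_1\wedge e_2+e_1\wedge v_2,\qquad v_1,v_2\perp e_1,e_2,$$
and its squared length is $|v_1|^2+|v_2|^2$. The standard complex structure and Kähler form of $G$ are
$$J(v_1,v_2)=(-v_2,v_1),\qquad \omega(V,W)=\langle JV,W\rangle.$$
Rotating $(e_1,e_2)$ rotates $(v_1,v_2)$ by the same angle, so $J$ is well defined. For a local choice of $e_1,e_2$ on $G$ we have $\omega=d\langle e_1,de_2\rangle$, so $\omega$ is closed.

Let $\Sigma$ be an oriented translator with area form $d\mu$, and let $e_1,e_2$ be any positive orthonormal tangent frame. The Gauss map $\tau=e_1\wedge e_2:\Sigma\to G$ satisfies $d\tau(e_i)=(A_{i1},A_{i2})$, where $A_{ij}=A(e_i,e_j)$. Hence
$$|d\tau|=|A|,\qquad \tau^*\omega=\big(\langle A_{11},A_{22}\rangle-|A_{12}|^2\big)\,d\mu=K\,d\mu,\tag{4}$$
and
$$d\tau(e_1)-J\,d\tau(e_2)=(A_{11}+A_{22},\,0)=H\wedge e_2.$$
These facts are classical [1, 4]. Since $T=\langle T,e_1\rangle e_1+\langle T,e_2\rangle e_2+H$, the last identity gives
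$$T\wedge e_2=\langle T,e_1\rangle\,\tau+d\tau(e_1)-J\,d\tau(e_2).\tag{5}$$
This formula is related to the Weierstrass-type representation of translators in [8].

For $p\in G$, define a smooth 1-form $\beta_p$ on $G$ by
$$\beta_p(V)=\langle p,JV\rangle.$$
Near $p$, it is almost a primitive of $2\omega$.

**Lemma 2.** *Let $p_1,\dots,p_m\in G$ be distinct and let $\varepsilon>0$. There is a smooth 1-form $\sigma$ on $G$ such that $|d\sigma|\le\varepsilon$ everywhere and, for each $j$,*
$$d(\beta_{p_j}-\sigma)=2\omega\quad\text{near }p_j.\tag{6}$$

*Proof.* Fix $p=p_j$. The function $h(q)=\langle p,q\rangle=1-\frac12|q-p|^2$ on $G$ has a critical point at $p$, with Hessian $-\langle\cdot,\cdot\rangle$. Since $\beta_p=dh\circ J$, at the point $p$ we have
$$d\beta_p(V,W)=-\langle V,JW\rangle+\langle W,JV\rangle=2\omega(V,W).$$
Thus the closed form $\theta=d\beta_p-2\omega$ is $O(|y|)$ in coordinates $y$ centred at $p$. The Poincaré lemma gives it the local primitive
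$$\sigma_j=\int_0^1t\,\theta_{ty}(y,\cdot)\,dt=O(|y|^2).$$
Take a cutoff $\chi_j$ that equals $1$ for $|y|\le\delta$, vanishes for $|y|\ge2\delta$, and has $|d\chi_j|=O(1/\delta)$. Then $d(\chi_j\sigma_j)=O(\delta)$. For small $\delta$ the supports are disjoint, and $\sigma=\sum_j\chi_j\sigma_j$ has the required properties. ∎

## 3. A criterion for flatness

**Proposition 3.** *Let $\Sigma$ be a translator. Let $\Omega_1\subset\Omega_2\subset\cdots$ be an exhaustion of $\Sigma$ by compact smooth domains, not necessarily connected, such that*

- **(a)** *the number of components of $\partial\Omega_k$ is bounded;*
- **(b)** $\int_{\partial\Omega_k}|A|\to0$;
- **(c)** $\int_{\Omega_k}K$ *is bounded below.*

*Then $A\equiv0$.*

*Proof.* The hypotheses pass to the orientation double cover, so we may assume that $\Sigma$ is oriented.

**Step 1: choice of the domain.** By (a) and (b), $\tau(\partial\Omega_k)$ consists of a bounded number of curves whose lengths tend to zero. Since $G$ is compact, after passing to a subsequence there is a finite set $S=\{p_1,\dots,p_m\}\subset G$ such that
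$$\sup_{\partial\Omega_k}\operatorname{dist}(\tau,S)\to0.\tag{7}$$
Put $f_j=\langle p_j,\tau\rangle$ and $\beta_j=\beta_{p_j}$. Fix $\varepsilon\in(0,\frac13)$ and take $\sigma$ from Lemma 2.

By Sard's theorem, choose a common regular value $c\in(1-\varepsilon,1)$ of the $f_j$. Take it so close to $1$ that the caps $\{q\in G:\langle p_j,q\rangle\ge c\}$ are disjoint and (6) holds on the $j$-th cap. Suppressing the index $k$, define
$$D=\Omega_k\cap\bigcap_j\{f_j\le c\},\qquad U_j=\Omega_k\cap\{f_j\ge c\},\qquad \gamma_j=\Omega_k\cap\{f_j=c\}.$$

For large $k$, (7) shows that $\tau(\partial\Omega_k)$ lies in the open caps $\{\langle p_j,\cdot\rangle>c\}$. So each $\gamma_j$ misses $\partial\Omega_k$ and is a finite, possibly empty, union of smooth closed curves. These curves cut $\Omega_k$ into the compact smooth domains $D,U_1,\dots,U_m$. Orient them as the boundary of $D$. Then
$$\partial D=\sum_j\gamma_j,\qquad \partial U_j=(U_j\cap\partial\Omega_k)-\gamma_j.$$

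**Step 2: the flux through a level curve.** Along $\gamma_j$, apply (5) with $e_1=\nu=\nabla f_j/|\nabla f_j|$, the outward conormal of $D$, and $e_2=dx/ds$, the unit tangent. Taking the inner product with $p_j$ gives
$$\frac{d}{ds}\langle p_j,T\wedge x\rangle=c\,\langle T,\nu\rangle+|\nabla f_j|-(\tau^*\beta_j)(e_2).$$
The left side integrates to zero over each closed curve. Drop the nonnegative term $|\nabla f_j|$, sum over $j$, and use (2). We obtain
$$c\int_D|H|^2\le\sum_j\int_{\gamma_j}\tau^*\beta_j.\tag{8}$$

**Step 3: Stokes' theorem on both sides of the curves.** Write $\beta_j=\sigma+(\beta_j-\sigma)$. Stokes' theorem on $D$ gives
$$\sum_j\int_{\gamma_j}\tau^*\sigma=\int_D\tau^*d\sigma\le\varepsilon\int_D|A|^2.$$
Stokes' theorem on $U_j$, together with (6) and (4), gives
$$\int_{\gamma_j}\tau^*(\beta_j-\sigma)=-2\int_{U_j}K+\int_{U_j\cap\partial\Omega_k}\tau^*(\beta_j-\sigma).$$
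The forms $\beta_j-\sigma$ are bounded and do not depend on $k$. So the last integral tends to zero as $k\to\infty$, by (b). Thus (8) becomes
$$c\int_D|H|^2\le\varepsilon\int_D|A|^2-2\int_{\Omega_k\setminus D}K+o(1).$$
By (3) and $c>1-\varepsilon$,
$$c|H|^2\ge|H|^2-2\varepsilon|A|^2=(1-2\varepsilon)|A|^2+2K.$$
Therefore
$$(1-3\varepsilon)\int_D|A|^2\le-2\int_{\Omega_k}K+o(1).\tag{9}$$

**Step 4: passing to the limit.** In (9), first let $k\to\infty$, then let $c\uparrow1$ through regular values, and finally let $\varepsilon\to0$. Monotone convergence and (c) give
$$\int_{\Sigma\setminus\tau^{-1}(S)}|A|^2\le\liminf_{k\to\infty}\Big(-2\int_{\Omega_k}K\Big)<\infty.$$
The differential of a smooth map vanishes almost everywhere on each level set. So $|A|=|d\tau|=0$ almost everywhere on $\tau^{-1}(S)$, and the left side equals $\int_\Sigma|A|^2$. In particular $K$ is integrable, and the lower limit equals $-2\int_\Sigma K$. By (3),
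$$\int_\Sigma|H|^2=\int_\Sigma|A|^2+2\int_\Sigma K\le0.$$

Hence $H\equiv0$, so the constant unit vector $T$ is everywhere tangent to $\Sigma$. Taking $e_1=T$ gives $A_{11}=A_{12}=0$, and then $A_{22}=H=0$. ∎

## 4. Proof of Theorem 1

We verify (a)–(c) for the parts of $\Sigma$ inside well-chosen balls. The averaging argument is in the spirit of Ilmanen's local Gauss–Bonnet estimate [6].

Let $\rho=|x|$, and let $r>0$ be a regular value of $\rho$. By properness, $\{\rho\le r\}$ is a compact smooth domain. Its boundary $\Gamma_r$ has outward conormal $\nu=\nabla\rho/|\nabla\rho|$, and $\langle x,\nu\rangle=r|\nabla\rho|$. Parametrize $\Gamma_r$ by arclength and let $\kappa$ be its geodesic curvature, so that
$$x''=A(x',x')-\kappa\nu.$$
Differentiating $|x|^2=r^2$ twice gives $\langle x,x''\rangle=-1$. That is, $\kappa\,r|\nabla\rho|=1+\langle x,A(x',x')\rangle$, and so
$$|\kappa|\,|\nabla\rho|\le\frac1r+|A|.$$
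The coarea formula, the bound $|\nabla\rho|\le1$, and (1) now give
$$\frac1{R_k}\int_{R_k}^{2R_k}\Big(\int_{\Gamma_r}|\kappa|\Big)dr\le\frac{\operatorname{Area}(W_k)}{R_k^2}+\frac1{R_k}\int_{W_k}|A|=O(1)$$
and
$$\frac1{R_k}\int_{R_k}^{2R_k}\Big(\int_{\Gamma_r}|A|\Big)dr\le\frac1{R_k}\int_{W_k}|A|=o(1).$$

Each inner integral exceeds three times its average on at most a third of the interval. By Sard's theorem there is a regular value $r_k\in[R_k,2R_k]$ at which neither does. Pass to a subsequence with $r_k$ increasing, and put $\Omega_k=\{\rho\le r_k\}$. These domains exhaust $\Sigma$, and
$$\int_{\partial\Omega_k}|\kappa|=O(1),\qquad\int_{\partial\Omega_k}|A|\to0.\tag{10}$$
In particular (b) holds.

On each component of $\partial\Omega_k$, the unit tangent $x'$ has mean zero. It must therefore make an angle of at least $\pi/2$ with its initial value somewhere, so $\int|x''|\ge\pi/2$ on that component. Since $|x''|\le|\kappa|+|A|$, (10) shows that the number $b_k$ of components is bounded. This is (a).

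Finally, let $g$ be the genus of $\Sigma$. Whether or not $\Sigma$ is orientable, the Euler characteristic satisfies $\chi(\Omega_k)\ge-2g-b_k$. By Gauss–Bonnet and (10),
$$\int_{\Omega_k}K=2\pi\chi(\Omega_k)-\int_{\partial\Omega_k}\kappa$$
is bounded below. This is (c).

Proposition 3 gives $A\equiv0$, so $x$ is a local isometry into an affine plane. A proper immersion is complete. Hence $x$ is a covering of that plane, and therefore an isometry onto it. ∎

## 5. Complements

Proposition 3 also gives a short proof of the finite total curvature theorem of [2], and of the two-dimensional case of [3]. Here we use one classical result, Huber's theorem [5]: *a complete oriented Riemannian surface with integrable Gauss curvature is conformally equivalent to a compact Riemann surface with finitely many points removed.*

**Corollary 4.** *A complete translator in $\mathbb R^n$ with $\int_\Sigma|A|^2<\infty$ is a plane.*

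*Proof.* As above, it suffices to show that $A\equiv0$, and we may assume that $\Sigma$ is oriented. By Huber's theorem, $\Sigma$ is the union of a compact domain and $N<\infty$ half-cylinders $[0,\infty)\times S^1$. On these the metric has the form $\lambda^2(dt^2+d\vartheta^2)$. Let $\Omega(t)$ be obtained by cutting off every half-cylinder at height $t$. By Cauchy–Schwarz,
$$\int_0^\infty\Big(\int_{\partial\Omega(t)}|A|\Big)^2dt\le2\pi N\int_\Sigma|A|^2<\infty.$$
So (b) holds for $\Omega_k=\Omega(t_k)$ along some sequence $t_k\uparrow\infty$. Each $\partial\Omega_k$ has $N$ components, which gives (a). Condition (c) holds because $K$ is integrable. Now apply Proposition 3. ∎

**Sharpness.** In Theorem 1, $o(R_k)$ cannot be replaced by $O(R_k)$. The grim reaper cylinder
$$\{x_1=-\log\cos x_2,\ |x_2|<\pi/2\}\subset\mathbb R^3$$
is a properly embedded translator with genus zero and quadratic area growth. Its generating curve has total curvature $\pi$, so $\int_{\Sigma\cap B_R}|A|\le2\pi R$.
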